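# Limits to aging for a particle in a random potential

Claude

*Autonomous unpublished manuscript*

# Abstract

We reconsider the relaxation, after a quench, of a particle in an infinite dimensional random potential. The accepted large time solution is found by dropping the time derivatives from the mean-field equations. We keep them and derive an exact transport equation for the effective temperature. For solutions that obey explicit monotonicity and non-oscillation hypotheses we prove two results. *i.* For long-range correlated potentials, ultrametric aging is the only possible kind of aging, and it cannot be reached. The particle stays in a single marginal state and keeps a finite memory of its early history, which obeys an exact sum rule. *ii.* For short-range correlated potentials, the one blob solution cannot be reached if its exponent $\alpha$ is smaller than $1/3$. This excludes it from a whole region of the phase diagram. The argument also applies to the continuous aging phases recently proposed for mixed spherical spin-glasses.

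# I. INTRODUCTION

The mean-field theory of aging separates a fast stationary relaxation from a slow one, and solves the equations of the slow regime with the friction neglected. Whether a solution found in this way can be joined to the fast relaxation is known as the matching problem. It is usually regarded as the question of how a time parametrisation is selected. We show here that it also decides whether the solution occurs at all.

We consider the Langevin dynamics, at temperature $T\ge0$ and for $N\to\infty$, of a particle with energy
$$H=\frac{\mu}{2}\boldsymbol\phi^2+V(\boldsymbol\phi),\qquad \overline{V(\boldsymbol\phi)V(\boldsymbol\phi')}=-N\,\mathcal V\!\left(\frac{(\boldsymbol\phi-\boldsymbol\phi')^2}{N}\right),\tag{1.1}$$
where $V$ is Gaussian. The main example is the power law model, $\mathcal V(b)=(\theta+b)^{1-\gamma}/(2(1-\gamma))$.

Cugliandolo and Le Doussal [1], building on Refs. [2,3], obtained the following picture. The mean squared displacement $B(t,s)$ first reaches a plateau $q$ and then grows beyond it in an aging regime.

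- For short-range potentials ($\gamma>1$) there is one effective temperature ('one blob'). The departure from the plateau is $B-q\propto[\ln (h(t)/h(s))]^\alpha$, with $h$ undetermined.
- For long-range potentials ($\gamma<1$) aging is ultrametric, and one time quantities tend to their equilibrium values.

In both cases the early history is assumed to be forgotten.

This construction remains the basis of the theory. Lang, Citro, Leuzzi and Ricci-Tersenghi [4] recently used it to classify aging in mixed spherical models, and found phases with a continuum of effective temperatures. On the other hand, numerical studies of several mean-field models indicate that the initial condition is not forgotten [5]. The plateau region has been studied with scaling hypotheses [6]. Rigorous work on spherical models has established the dynamical equations [7] and, for pure models, the threshold energy as $T\to0$ [8].

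The closest earlier work is that of Horner [9], on the steady state of the massless particle pulled at a small velocity. Using numerical integration and matched scaling regimes, he found no ultrametric hierarchy, and a boundary between creep and pinning at $\gamma=1.3044$. He suggested that similar phases should appear after a quench. The stationary form of our Eq. (4.1), and the special role of the exponent $1/3$, are already in his paper. A quench has no steady state, so its non-stationarity must be controlled on a diverging number of time scales, and a permanent memory must be allowed for.

In this paper we do both. The mechanism is the following. Consider the degrees of freedom with time lag of order $\ell$, and let $a$ be their contribution to the susceptibility. They conduct heat to the neighbouring time scales with a conductance at least of order $a^3/\ell$. If $a\sim\ell^\alpha$ with $\alpha<1/3$, the resistances of all the faster scales have a small sum. A bounded heat current then cannot maintain the jump between the bath temperature and the effective temperature. Ultrametricity is the extreme case $\alpha=0$.

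For long-range potentials we also determine all possible large time limits, without assuming a scaling form or loss of memory. Together the two results leave one possibility: the particle does not age beyond the plateau.

The statements are proved for solutions of the full mean-field equations that satisfy the hypotheses of Section III. We do not derive those hypotheses from the equations.

The paper is organised as follows. Section II recalls the equations and Section III states the hypotheses. In Section IV we obtain the transport equation, and in Section V a bound on the departure from the plateau. Sections VI and VII treat short and long-range potentials, and Section VIII contains our conclusions. Two technical estimates are proved in the Appendices.

# II. MEAN FIELD EQUATIONS

Let $C$ and $R$ be the correlation and response per component, and $B(t,s)=C(t,t)+C(s,s)-2C(t,s)$. We set
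$$D=2\mathcal V',\qquad w=-4\mathcal V''=-2D',\qquad f=w^{-1/2},$$
and take $\mathcal V$ smooth, with $D>0$, $w>0$ and $w'<0$. Define
$$\Sigma(t,s)=w(B(t,s))R(t,s),\qquad m(t)=\mu+\int_0^tdu\,\Sigma(t,u).$$
For $t>s$ the equations of Refs. [1,3] read
$$(\partial_t+m)R(t,s)=\int_s^t du\,\Sigma(t,u)R(u,s),\tag{2.1}$$
$$(\partial_t+m)C(t,s)=\int_0^t du\,\Sigma(t,u)C(u,s)+\int_0^s du\,D(B(t,u))R(s,u),\tag{2.2}$$
$$\Big(\frac12\frac{d}{dt}+m\Big)C(t,t)=T+\int_0^t du\,\big[\Sigma(t,u)C(t,u)+D(B(t,u))R(t,u)\big],\tag{2.3}$$
with $R(s^+,s)=1$. Equation (2.1) implies $R>0$. The integrated response $\chi(t,s)=\int_s^tdu\,R(t,u)$ obeys
$$(\partial_t+m)\chi(t,s)=1+\int_s^t du\,\Sigma(t,u)\chi(u,s).\tag{2.4}$$

At fixed $t$ we can use $y=\chi(t,s)$ as a variable instead of $s$, and write $B(t,s)=b_t(y)$. The effective temperature [10] is
$$\Theta(t,s)=-\frac{\partial_sB(t,s)}{2R(t,s)}=\frac12 b_t'(y).$$
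In the notation of Ref. [1], $\Theta=-1/(2X)$. We also introduce
$$p_t(y)=\frac1y-m(t)+\int_0^y dy'\,w(b_t(y')).$$
Its derivatives are
$$p_t'=w(b_t)-\frac1{y^2},\qquad p_t''=\frac2{y^3}+2\Theta\,w'(b_t).\tag{2.5}$$
Equation (2.4) becomes, exactly,
$$y\,p_t(y)=\partial_t\chi(t,s)+\int_s^tdu\,\Sigma(t,u)\,[\chi(t,s)-\chi(u,s)].\tag{2.6}$$
Thus $p_t$ measures the deviation from ultrametricity.

The plateau $q$ and its susceptibility $\chi_q$ satisfy the marginality condition of Ref. [1],
$$q=2T\chi_q,\qquad \chi_q=f(q).\tag{2.7}$$

# III. HYPOTHESES ON THE LARGE TIME DYNAMICS

*Monotonicity*

We assume throughout that, for $t>s$,
$$\partial_tB\ge0,\qquad \partial_t\chi\ge0,\qquad \Theta\ge T.\tag{M}$$
The monotonicity of $B$ is Eq. (III.1) of Ref. [1]. The other inequalities hold for the asymptotic solutions found there, and we impose them at finite times. By Eqs. (2.5) and (2.6),
$$0\le p_t(y)\le 1/y,\qquad p_t''(y)\le 2/y^3.\tag{3.1}$$

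*Regular clocks*

A clock is a smooth, increasing and unbounded reparametrisation of time, such as $\ln h(t)$. When we work in a clock we keep the names $t,s,u$ for its readings. We absorb the Jacobian in $R$, so that $\chi$, $\Theta$, $b_t$ and $p_t$ are unchanged. In the equations of motion $\partial_t$ becomes $\epsilon(t)\partial_t$, where $\epsilon>0$ is the rate of the clock, and $R(t,t^-)=1/\epsilon(t)$.

We say that a clock *resolves the aging* if, for some $\eta_0>0$ and all large $t$,
$$\chi(t,t-1)\ge\chi_q+\eta_0.\tag{3.2}$$
If the system ages beyond the plateau, any sufficiently slow clock has this property.

We call the clock *regular* if there is a constant $K$ such that, at large times:

**(R1)** For $t-s\le1$, $R(t,s)$ is non-decreasing in $s$, $\chi\le K$ and $\Theta\le K$. Moreover $\partial_t\Theta\ge-K$ and $-\partial_s\Theta\ge-K$.

**(R2)** For $t-s\ge1/2$, $\partial_tB+\partial_t\chi\le K$.

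**(R3)** For each $\ell\le1$, the functions $B(t,t-\ell)$, $\chi(t,t-\ell)$ and $\mu C(t,t)$ have total variation at most $K$ on each unit interval of $t$.

Condition (R1) says that the response decays with the lag and that, up to a tolerance, slower scales are not colder. Condition (R2) excludes sudden bursts. Condition (R3) holds for bounded functions with a bounded number of extrema per unit time.

These conditions involve no scaling form and no rate of convergence. They do not restrict the speed of the clock, so they allow sub-aging, simple aging and super-aging.

# IV. HEAT FLOW BETWEEN TIME SCALES

*The transport equation*

Define
$$Z=-\tfrac12\partial_sB=\Theta R,\qquad \hat Z=\tfrac12\partial_tB,\qquad \hat R=\partial_t\chi,\qquad c(s)=\tfrac12\frac{dC(s,s)}{ds}.$$
Then $\partial_sC(u,s)$ equals $c(s)+Z(u,s)$ for $u>s$, and $c(s)-\hat Z(s,u)$ for $u<s$.

Since $\partial_uD(B(t,u))=\Sigma(t,u)\Theta(t,u)$, an integration by parts turns the last term of Eq. (2.2) into
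$$D(B(t,0))\chi(s,0)+\int_0^sdu\,\Sigma(t,u)\Theta(t,u)\chi(s,u).$$
We differentiate Eq. (2.2) with respect to $s$ and subtract $\Theta(t,s)$ times Eq. (2.1). In any clock the result is
$$\begin{aligned}\epsilon R\,\partial_t\Theta(t,s)&+\int_s^tdu\,\Sigma(t,u)\big[\Theta(t,s)R(u,s)-Z(u,s)\big]\\&=\int_0^sdu\,\Sigma(t,u)\big[\Theta(t,u)\hat R(s,u)-\hat Z(s,u)\big]+D(B(t,0))\hat R(s,0)-\mu c(s).\end{aligned}\tag{4.1}$$
No approximation has been made. This is the two-time counterpart of Eq. (2.15) of Ref. [9].

*Choice of the observation times*

In the rest of this Section, in Section V and in the Appendices, we use a regular clock that resolves the aging, and we fix $\kappa\in(0,1)$. The symbol $\lesssim$ denotes an inequality up to a constant that does not depend on times, lags, or the parameters $\zeta,\Lambda,\delta$ introduced below. Note that $m\lesssim1$, because $p_t(\chi_q)\ge0$.

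We measure non-stationarity by
$$d(u,\sigma)=\Big|\frac{d}{du}\chi(u,u-\sigma)\Big|+\Big|\frac{d}{du}B(u,u-\sigma)\Big|,\qquad d_\ell(u)=\int_0^\ell d\sigma\,d(u,\sigma).$$
Both $|\hat R-R|$ and $|\hat Z-Z|$, evaluated at $(u,u-\sigma)$, are at most $d(u,\sigma)$. All the errors that we shall meet are bounded by
$$E_\ell(t)=d_\ell(t)+\frac1\ell\int_{t-\ell}^t du\,d_\ell(u)+\ell\iint_{\ell<\sigma<\tau<1}\frac{d\sigma\,d\tau}{\sigma\tau}\,d(t-\sigma,\tau-\sigma)+\ell\int_\ell^1\frac{d\tau}{\tau}\,\mu|c(t-\tau)|.$$

By (R3), $\int_n^{n+1}dt\,E_\ell(t)\lesssim\ell(1+\ln^2\ell)$. Hence the sum of $\ell^{-\kappa}E_\ell(t)$ over $\ell=2^{-j}$, $j\ge0$, has a bounded integral on $[n,n+1]$. We can therefore choose $t_n\in[n,n+1]$ such that
$$E_\ell(t_n)\lesssim\ell^\kappa\qquad\text{for all }\ell\le1.\tag{4.2}$$
Non-dyadic values of $\ell$ are covered because each integral in $E_\ell$ is monotone in $\ell$.

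At $t=t_n$ we write $\chi(\ell)=\chi(t,t-\ell)$, and likewise $B(\ell)$, $\Theta(\ell)$ and $\Sigma(\ell)$. We set
$$r(\ell)=\chi'(\ell),\qquad a(\ell)=\ell\,r(\ell).$$
By (R1), $r$ is non-increasing, $r\le1/\epsilon$, $a\le K$, and $\Theta(\ell)+K\ell$ is non-decreasing.

*The bound on the temperature drop*

In Appendix A we integrate Eq. (4.1) and show that the heat current across each lag is bounded. The outcome is
$$\zeta\,a(\ell)^3\,\big[\Theta((1-\zeta)\ell)-\Theta(\ell/2)\big]\lesssim\ell^\kappa,\tag{4.3}$$
for $0<\zeta\le1/4$, $\ell\le1/4$ and $\chi(\ell)\le\chi_q+\eta_0$.

# V. THE DEPARTURE FROM THE PLATEAU

As in Ref. [1], let $\rho(\alpha)=\Gamma(1+\alpha)^2/\Gamma(1+2\alpha)$. This function decreases from $\rho(0)=1$, and $\rho(1/3)\simeq0.8833$.

**Theorem 1.** *Let $\mu\ge0$, and consider a solution that obeys (M) and has a regular clock satisfying Eq. (3.2). Suppose that $b_t\to b_\infty$ uniformly on $[0,\chi_q+\eta_0]$. Suppose also that $b_\infty(y)=2Ty$ for $y\le\chi_q$, and that $b_\infty$ has right derivative $2\Theta_1>2T$ at $\chi_q$. If*
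$$\lambda\equiv2\Theta_1f'(q)>\rho(1/3),$$
*then for each $\kappa<1$ there are a constant $K'$ and times $t_n\in[n,n+1]$ such that*
$$\chi(t_n,t_n-\ell)\le\chi_q+K'\ell^{\kappa/3}+o(1),\tag{5.1}$$
*uniformly in $\ell\le1$.*

## A. Estimates from the response equation

Let $P(\ell)=p_t(\chi(\ell))$ and
$$\mathcal A(\ell)=\int_0^\ell d\chi(\sigma)\,[\chi(\ell)-\chi(\ell-\sigma)].$$
In Appendix B we prove three inequalities, valid for $\chi_q/2\le\chi(\ell)\le\chi_q+\eta_0/2$ and small $\zeta'>0$:
$$|p_t'(\chi(\ell))|\lesssim\sqrt{P(\ell)},\tag{5.2}$$
$$\sqrt{P(\ell)}\ge(1-O(\zeta'))\left[\frac{w(B(\ell))\,\mathcal A(\ell)}{\chi(\ell)}\right]^{1/2}-O\big(\sqrt{\ell^\kappa/\zeta'}\big),\tag{5.3}$$
$$\sqrt{P(\ell)}\lesssim a(\ell/4)+\ell^{\kappa/2}.\tag{5.4}$$

## B. Proof of Theorem 1

It suffices to treat $\kappa$ close to 1. We can then choose $0<\beta<\kappa/3$ with $\rho(\beta)<\lambda$.

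At $y=\chi_q$, $b=q$ and $\Theta=\Theta_1$, Eqs. (2.5) and (2.7) give $p''/2=(1-\lambda)/\chi_q^3$ and $w/y=1/\chi_q^3$. By continuity we can fix a small $\eta>0$, temperatures $T<\Theta_2<\Theta_3<\Theta_1$, and constants $0<c_1<c_2$ such that, for large $t$ and $|y-\chi_q|\le\eta$,
$$(1-\rho(\beta))\,\frac{w(b_t(y))}{y}\ge c_2,\qquad\text{and}\qquad p_t''(y)\le2c_1\ \text{ wherever }\Theta\ge\Theta_2.\tag{5.5}$$
We also take $\eta$ so small that $b_\infty(y)-q\ge2\Theta_3(y-\chi_q)$ on $[\chi_q,\chi_q+\eta]$.

*Claim.* There is a constant $\Lambda$ such that, for each $\delta>0$, all large $n$ and $0<\zeta\le1/4$,
$$\chi((1-\zeta)\ell_0)\ge\chi_q+\delta\ \text{ and }\ \chi(\ell_0)\le\chi_q+\eta\quad\Longrightarrow\quad\zeta\,a(\ell_0)^3\le\Lambda\ell_0^\kappa.\tag{5.6}$$

Suppose that this fails for some $\ell_0$ and $\zeta$, with $\Lambda$ large. Put $a_*(\ell)=a(\ell_0)(\ell/\ell_0)^\beta$. For $\ell\le\ell_0$ we then have
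$$\ell^\kappa\le\Lambda^{-1}(\ell/\ell_0)^{\kappa-3\beta}\,a_*(\ell)^3.\tag{5.7}$$
Since $a_*\le K$, both $\ell_0$ and $\ell^\kappa/a_*(\ell)^2$ are small. Let $\ell_-$ be the lag at which $\chi=\chi_q-\eta$.

*i. While the temperature stays high, the amplitude stays large.* Let $\ell_-\le\ell\le\ell_0/2$, and assume that $\Theta\ge\Theta_2$ on $[\ell,\ell_0]$. Set $z(\sigma)=\max(\chi(\sigma)-\chi(\ell),0)$. Let $\ell_1$ maximise $z(\sigma)\sigma^{-\beta}$ on $[\ell,\ell_0]$, and put $z_1=z(\ell_1)$. Since $z(\ell_0)\ge a(\ell_0)/2$,
$$z_1\ge a_*(\ell_1)/2,\qquad z(\sigma)\le z_1(\sigma/\ell_1)^\beta\quad\text{for }\sigma\le\ell_1.$$

For increasing functions that vanish at the origin, the form $\int_0^{\ell_1}g_1(\ell_1-\sigma)\,dg_2(\sigma)$ is symmetric. It is therefore increasing in each of its arguments. It follows that
$$\mathcal A(\ell_1)\ge z_1^2-\int_0^{\ell_1}z(\ell_1-\sigma)\,dz(\sigma)\ge(1-\rho(\beta))\,z_1^2.$$
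Fix $c_3\in(c_1,c_2)$. With $\zeta'$ small and fixed, and $\Lambda$ large, Eqs. (5.3), (5.5) and (5.7) give $P(\ell_1)\ge c_3z_1^2$.

On the other hand, Taylor's formula with Eqs. (5.2) and (5.5) gives
$$P(\ell_1)\le P(\ell)+O\big(\sqrt{P(\ell)}\big)\,z_1+c_1z_1^2.$$
Since $c_3>c_1$, we obtain $\sqrt{P(\ell)}\gtrsim z_1\gtrsim a_*(\ell)$. Equation (5.4) then yields $a(\ell/4)\gtrsim a_*(\ell)$.

The same argument applies to every lag in $[\ell,\ell_0/2]$. For lags above $\ell_0/8$ we use the monotonicity of $r$. Thus
$$a(\sigma)\gtrsim a_*(\sigma)\qquad\text{on }[\ell/4,\ell_0].\tag{5.8}$$

*ii. While the amplitude stays large, the temperature stays high.* Compare $\Theta((1-\zeta)\ell_0)$ with the slope of the chord of $b_t$ that starts at $\chi_q$. Since $\Theta(\ell)+K\ell$ is non-decreasing, we get $\Theta((1-\zeta)\ell_0)\ge\Theta_3-K\ell_0-o(1)$. Equation (4.3) then gives
$$\Theta(\ell_0/2)\ge\Theta_3-K\ell_0-O(1/\Lambda)-o(1).$$

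Put $\sigma_j=(2/3)^j\ell_0/2$. Suppose that $\sigma_j\ge\ell_-$ and that $\Theta\ge\Theta_2$ on $[\sigma_j,\ell_0]$. We apply Eq. (4.3) at the lag $4\sigma_j/3$, with $\zeta=1/4$. By Eqs. (5.7) and (5.8),
$$\Theta(\sigma_j)-\Theta(\sigma_{j+1})\lesssim\Lambda^{-1}(2/3)^{j(\kappa-3\beta)}.$$
These drops add up to $O(1/\Lambda)$, because $3\beta<\kappa$. For large $\Lambda$, induction on $j$ gives $\Theta\ge\Theta_2$ on the whole of $[\ell_-,\ell_0]$.

But then $b_t(\chi_q)-b_t(\chi_q-\eta)\ge2\Theta_2\eta$, whereas this difference tends to $2T\eta$. This contradiction proves the Claim.

*iii. Integration.* Take $\delta<\eta/2$, and let $\ell_\delta$ be the lag at which $\chi=\chi_q+\delta$. For $\ell>\ell_\delta$ we use Eq. (5.6) with $\zeta=(1-\ell_\delta/\ell)/4$. As long as $\chi(\ell)\le\chi_q+\eta$,
$$r(\ell)\le(4\Lambda)^{1/3}\,\ell^{\kappa/3-1}(1-\ell_\delta/\ell)^{-1/3}.$$
Integrating, $\chi(\ell)\le\chi_q+\delta+K'\ell^{\kappa/3}$, with $K'$ independent of $\delta$. In particular, the level $\chi_q+\eta$ is reached only at a lag bounded away from zero. Since $\chi\le K$, a larger $K'$ covers all $\ell\le1$. As $\delta$ is arbitrary, Eq. (5.1) follows. ∎

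# VI. SHORT-RANGE POTENTIALS

In the one blob solution the aging regime has a constant $X=x$, with $\Theta_1=1/(2|x|)>T$. In the clock $\ln h(t)$, the difference $\chi(t,t-\ell)-\chi_q$ tends to a function that behaves as $\ell^\alpha$ at small $\ell$. The exponent is fixed by Eq. (VI.E.11) of Ref. [1], which in our notation reads
$$\rho(\alpha)=f'(q)/|x|=\lambda.\tag{6.1}$$
If $\alpha<1/3$, Theorem 1 applies. Any choice $\kappa>3\alpha$ then contradicts the law $\ell^\alpha$.

**Corollary 1.** *A solution that obeys (M) cannot approach a one blob solution with $\alpha<1/3$ for any $h$ such that $\ln h$ is a regular clock.*

*The massless power law model.* Here $\lambda=(1+\gamma)/(2\gamma)$ [1]. The one blob solution is excluded throughout the glass phase when
$$1<\gamma<\frac1{2\rho(1/3)-1}\simeq1.3044.$$
The upper limit coincides with Horner's boundary for the driven particle.

*Massive models.* On the continuous transition line of Ref. [1], Eq. (VI.B.6) there gives $|x|=f'(q)$, that is $\lambda=1$. Hence the one blob solution is excluded in a region adjacent to this line, however short the range of the potential.

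As an example, take the Sine Gordon correlator $\mathcal V\propto-e^{-b/2}$. Equations (VI.A.1) and (VI.A.2) of Ref. [1] give the parametric form
$$\mu\chi_q=\frac{1-e^{-v}}{v},\qquad\lambda=\frac{1-e^{-v}}{2(1-\mu\chi_q)},\qquad v>0.$$
The excluded part of the glass phase is, to two digits, $0.69<\mu\chi_q<1$.

# VII. LONG-RANGE POTENTIALS

The ultrametric solution of Refs. [1,3] corresponds to
$$b_*(y)=2Ty\quad(y\le\chi_q),\qquad b_*(y)=f^{-1}(y)\quad(y\ge\chi_q),\tag{7.1}$$
with $p_t\to0$ in the aging range. It has $2\Theta_1=1/f'(q)$, and therefore $\lambda=1$. When $f$ is concave, $qf'(q)<f(q)$, so that $\Theta_1>T$.

## A. The ultrametric solution cannot be reached

**Corollary 2.** *Let a solution obey (M), and let $2Tf'(q)<1$. Suppose that, for some $\eta_0>0$, $b_t\to b_*$ uniformly on $[0,\chi_q+\eta_0]$ and $p_t\to0$ on $[\chi_q,\chi_q+\eta_0]$. Then no clock that resolves the aging is regular.*

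*Proof.* Suppose that there is such a clock. After decreasing $\eta_0$ if necessary, Theorem 1 applies. It gives a fixed small $\ell>0$ such that, with $s=t_n-\ell$ and $n$ large, $\chi(t_n,s)\le\chi_q+\eta_0/4$.

By Eq. (3.2) there is a time $t\in(t_n,s+1)$ with $\chi(t,s)=y\equiv\chi_q+\eta_0/2$. Since $\chi(t,t-1)\ge y+\eta_0/2$, condition (R1) gives $R(t,u)\ge\eta_0/2$ for $s\le u<t$. Keeping only $s<u<t_n$ in Eq. (2.6), we find $p_t(y)\gtrsim\ell\eta_0^2$. This contradicts $p_t(y)\to0$. ∎

The corollary covers the power law model with $0<\gamma\le1$.

## B. There is no other kind of aging

We return to physical time and use only (M). We call the potential long-range if $f''<0$, with $f\to\infty$ and $f'\to0$ at infinity. This holds for $0<\gamma<1$. Equation (2.7) then has a unique solution, and the glass phase is $\mu\chi_q<1$.

The extent of the aging regime is given by
$$y_a=\lim_{s\to\infty}\lim_{t\to\infty}\chi(t,s),\qquad b_a=\lim_{s\to\infty}\lim_{t\to\infty}B(t,s).$$
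We extend $b_t$ as a constant beyond $y=\chi(t,0)$.

**Theorem 2.** *Let the potential be long-range and $0<\mu<1/\chi_q$. Suppose that (M) holds and that $C(t,t)$ has a finite limit $\tilde q$. Then $\chi_q\le y_a\le1/\mu$ and $b_a=b_*(y_a)$. Moreover $b_t\to b_*$ locally uniformly on $[0,y_a)$, $p_t\to0$ on $[\chi_q,y_a]$, and*
$$\lim_{s\to\infty}\lim_{t\to\infty}\int_0^sdu\,\Sigma(t,u)=\frac1{y_a}-\mu.\tag{7.2}$$

*Proof. i. The memory.* The function $1-\mu\chi(t,0)$ solves Eq. (2.1) with $s=0$. Together with the positivity of the kernel, this gives
$$1-\mu\chi(t,0)=R(t,0)\ge R(t,u)R(u,0).\tag{7.3}$$
Thus $\chi\le1/\mu$, and $R(t,u)$ is bounded when $u$ is bounded. The function $B$ is bounded as well, because $C$ is a covariance.

By (M), the limits $\chi(\infty,s)$, $B(\infty,s)$ and $C(\infty,s)$ exist, and so do $y_a$ and $b_a$. The convergence of $B$ is locally uniform in $s$, since $\sqrt B$ obeys the triangle inequality.

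On bounded intervals of $u$, the measure $R(t,u)\,du$ converges to a finite measure $\nu(du)$, the permanent memory. The remaining mass, which is $y_a$, escapes to $u\to\infty$. Below, $w$ and $D$ under $\nu(du)$ are evaluated at $B(\infty,u)$. With $M_\infty=\int w\,\nu(du)$ we have
$$m(t)=\mu+M_\infty+\int_0^{y_a}dy\,w(b_t(y))+o(1).\tag{7.4}$$

*ii. Two sum rules.* Set $\chi(u,s)=0$ for $u<s$, and write Eq. (2.4) as
$$\partial_t\chi(t,s)=1-\mu\chi(t,s)-\int_0^tdu\,\Sigma(t,u)[\chi(t,s)-\chi(u,s)].$$
Let $t\to\infty$ at fixed $s$. Large values of $u$ do not contribute, because the bracket then vanishes. The right-hand side therefore converges, and its limit must be zero since $\chi$ is bounded. Letting $s\to\infty$ afterwards gives
$$(\mu+M_\infty)\,y_a=1.$$
This is Eq. (7.2). With Eq. (7.4) it shows that $p_t(y_a)\to0$.

The same two limits in Eq. (2.2) give
$$\frac{\tilde q-b_a/2}{y_a}=Q+y_aD(b_a),\qquad Q=\int\nu(du)\,\big[w\,C(\infty,u)+D\big].$$

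Next, $m$, $\partial_tC$ and $\int du\,|\partial_tR(t,u)|$ are bounded. By Eq. (2.3), $C(t,t)$ then has a bounded second derivative. Since $C(t,t)$ converges, its first derivative tends to zero. Hence Eq. (2.3) gives
$$\frac{\tilde q}{y_a}=Q+T+\int_0^{y_a}dy\,\psi(b_t(y))+o(1),\qquad\psi(b)=D(b)-\tfrac12b\,w(b).$$
The unknown memory term $Q$ cancels in the difference of these two equations:
$$T+\int_0^{y_a}dy\,\psi(b_t)\to F(y_a,b_a),\qquad F(y,b)=\frac b{2y}+yD(b).\tag{7.5}$$

*iii. Comparison with $b_*$.* Differentiating on each branch of Eq. (7.1), one checks that
$$T+\int_0^ydy'\,\psi(b_*(y'))=F(y,b_*(y)).$$
The function $F(y,\cdot)$ is strictly convex, and its minimum over $b\ge2Ty$ is at $b_*(y)$. Since $\Theta\ge T$ implies $b_a\ge2Ty_a$, Eq. (7.5) gives
$$\int_0^{y_a}dy\,[\psi(b_t)-\psi(b_*)]\to F(y_a,b_a)-F(y_a,b_*(y_a))\ge0.\tag{7.6}$$

We obtain the opposite inequality by the classical majorisation argument [11]. Let
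$$k=\frac{\psi'}{w'}=\frac12\Big(\frac f{f'}-b\Big).$$
Then $k(0)>0$ and $k'=-ff''/(2f'^2)>0$. Consequently
$$G(b,b')\equiv\psi(b')-\psi(b)+k(b')[w(b)-w(b')]=\int_{b'}^bdv\,[k(b')-k(v)]\,w'(v)$$
is positive unless $b=b'$. By the definition of $G$,
$$\int_0^{y_a}dy\,G(b_t,b_*)+\int_0^{y_a}dy\,[\psi(b_t)-\psi(b_*)]=\int_0^{y_a}dy\,k(b_*)\,[w(b_t)-w(b_*)].\tag{7.7}$$

For $y<\chi_q$ the integrand on the right is non-positive, because $b_t\ge2Ty$. For $y>\chi_q$ it equals $k(b_*)\,p_t'$. We integrate this part by parts, using that $p_t\ge0$ and that $k(b_*(y))$ is positive and increasing. It is at most $k(b_*(y_a))\,p_t(y_a)+o(1)$, which tends to zero.

By Eq. (7.6), both terms on the left of Eq. (7.7) must then tend to zero. Hence $b_a=b_*(y_a)$, and $b_t\to b_*$ in measure. The convergence is locally uniform because $b_t$ is monotone. Equation (2.5) and $p_t(y_a)\to0$ now give $p_t\to0$ on $[\chi_q,y_a]$.

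*iv. Marginality.* Suppose that $y_a<\chi_q$. Then $y_a<1/\mu$, so $\nu\ne0$ and $\chi(\infty,0)>y_a$. Just above $y_a$ we have $p_t'\le w(2Ty)-y^{-2}<0$. Since $p_t(y_a)\to0$, the function $p_t$ would become negative there, contrary to Eq. (3.1). ∎

## C. The large time state

If $y_a>\chi_q$, Theorem 2 supplies the hypotheses of Corollary 2. If $y_a=\chi_q$, then $b_a=q$, and $\nu\neq0$ by Eq. (7.2). In that case Eq. (7.3) bounds $R(t,0)$ away from zero. We arrive at our main result.

**Theorem 3.** *Under the hypotheses of Theorem 2, either the solution ages beyond the plateau and every clock that resolves the aging is irregular, or*
$$\lim_{s\to\infty}\,\sup_{t>s}B(t,s)=q,\qquad\lim_{t\to\infty}R(t,0)>0,\qquad\lim_{s\to\infty}\lim_{t\to\infty}\int_0^sdu\,\Sigma(t,u)=\frac1{\chi_q}-\mu.\tag{7.8}$$

In the second case the particle stays forever in one marginal state. At $T=0$, where $q=0$, its trajectory converges.

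The memory acts as an additional mass, of exactly the size needed to place the system on the transition line. The correlation with the initial position, $C(t,0)=R(t,0)C(0,0)$, does not decay. The total susceptibility $\chi(t,0)$ stays below the equilibrium value $1/\mu$.

# VIII. SUMMARY AND CONCLUSIONS

We have shown that solving the reparametrisation invariant equations is not enough to describe aging. A solution must also sustain its temperature jump at the plateau with a bounded heat current. For monotone and regular dynamics this excludes the one blob solution when $\alpha<1/3$, and it excludes the ultrametric solution altogether. For long-range potentials with a non-zero mass, the latter is replaced by the state (7.8), in which ergodicity is strongly broken.

The proofs of Theorem 1 and of its two corollaries also apply to spherical spin-glasses with covariance $\xi(C)$. One sets $D(b)=\xi'(1-b/2)$ and $C(t,t)=1$, and lets $\mu$ be a bounded function of time. The term $\mu c$ in Eq. (4.1) then vanishes. Under our hypotheses, this rules out the phases of Ref. [4] whose continuous branch extends to $C=1$. Among them is the fully continuous phase of the $(2+s)$ models, in which gradient flow was predicted to reach the algorithmic energy. The numerical tests of Ref. [4] concern two other phases, which begin with a discrete scale.

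Several questions remain open. Since (M) and (R1)–(R3) are hypotheses, we have not excluded aging that violates them, for instance through ever faster oscillations in the age or a non-monotone effective temperature. We have not proved that the one blob solution is reached when $\alpha>1/3$, nor identified what replaces it when $\alpha<1/3$. Finally, the energy of the state (7.8) involves the early history, and our analysis does not determine it.

# Appendix A

In this Appendix we prove Eq. (4.3). We write $\sigma=t-u$ and $\tau=t-s$. Recall that $\Sigma(\tau)\lesssim1/\tau$ for $\tau\le1$, and that $\int_0^tdu\,\Sigma(t,u)\lesssim1$.

*Upper bound on the current.* Let $\omega(\tau)$ vanish for $\tau\le\ell$ and equal 1 for $\ell<\tau\le1/4$. Let it decrease linearly to zero at $\tau=1/2$, and vanish beyond.

We multiply Eq. (4.1) by $\omega(\tau)\Sigma(t,s)$ and integrate over $s$. In the double integral on the right we exchange the names of $u$ and $s$. It becomes
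$$\iint_{\sigma<\tau}\omega(\sigma)\,\Sigma(\sigma)\Sigma(\tau)\,\big[\Theta(t,s)\hat R(u,s)-\hat Z(u,s)\big].$$
We estimate the terms as follows.

- The friction term is bounded below, since $\epsilon R\le1$ and $\partial_t\Theta\ge-K$.
- The last two terms of Eq. (4.1) contribute $O(\ell^{\kappa-1})$, by (R2) and Eq. (4.2).
- The region $\tau>1$ of the double integral contributes $O(1)$. Indeed $u-s\ge1/2$ there, so (R2) applies, and $\int_0^tds\,\Sigma\Theta=D(0)-D(B(t,0))$ is bounded.
- In the region $\tau<1$, replacing $\hat R,\hat Z$ by $R,Z$ costs $O(\ell^{\kappa-1})$, by the third term of $E_\ell$.

We are left with
$$\iint_{\sigma<\tau<1}[\omega(\tau)-\omega(\sigma)]\,\Sigma(\sigma)\Sigma(\tau)R(u,s)\,[\Theta(t,s)-\Theta(u,s)]\lesssim\ell^{\kappa-1}.$$
The first bracket is the indicator of $\sigma\le\ell<\tau$, plus a term $O(\tau-\sigma)$. The latter contributes $O(1)$, because $(\tau-\sigma)R(u,s)\le K$. Therefore
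$$\iint_{\sigma<\ell<\tau<1}\Sigma(\sigma)\Sigma(\tau)R(u,s)\,\big[\Theta(t,s)-\Theta(u,s)+K\sigma\big]\lesssim\ell^{\kappa-1}.\tag{A.1}$$
We have added the term $K\sigma$, which makes the integrand non-negative by (R1). It contributes $O(1)$, since $\sigma\Sigma(\sigma)\lesssim1$, $\Sigma(\tau)\lesssim1/\ell$ and $\int d\tau\,R(u,s)\le K$.

*Lower bound on the current.* We use Eq. (A.1) with $(1-\zeta)\ell$ in place of $\ell$, and restrict $\tau$ to $[(1-\zeta)\ell,\ell]$. We also insert a factor $j(v)$, where $v=\tau-\sigma$ and $j$ is the tent function of height 1 on $[\ell/4,\ell/2]$.

On this domain $\sigma\le3\ell/4$, and both $\Sigma(\sigma)$ and $\Sigma(\tau)$ are $\gtrsim r(\ell)$. Hence $r(\ell)^2\,W\lesssim\ell^{\kappa-1}$, where
$$W=\int d\tau\int dv\,j(v)\,\big[\Theta(\tau)R(s+v,s)-Z(s+v,s)\big].$$

We first replace $R(s+v,s)$ by $\hat R(s+v,s)=\partial_v\chi(s+v,s)$. The error is $\lesssim\int_{t-\ell}^tdu\,d_\ell(u)\lesssim\ell^{1+\kappa}$. We next replace $\partial_v\chi(s+v,s)$ by $r(v)$. To bound the error we integrate by parts in $v$, and use $|j'|\le8/\ell$ together with
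$$|\chi(s+v,s)-\chi(v)|\le\int_{t-\ell}^tdu\,d(u,v).$$
It is again $O(\ell^{1+\kappa})$. The term in $Z$ is treated in the same way. Thus
$$W=\int d\tau\int dv\,j(v)\,r(v)\,[\Theta(\tau)-\Theta(v)]+O(\ell^{1+\kappa}).$$

Let $\Delta=\Theta((1-\zeta)\ell)-\Theta(\ell/2)$. We may assume $\Delta>0$, since otherwise Eq. (4.3) is trivial. The last bracket is at least $\Delta-K\ell$, so
$$\zeta\ell^2r(\ell)\,\Delta\lesssim W+O(\ell^{1+\kappa}).$$
Multiplying by $\ell\,r(\ell)^2$ and using $a\le K$ gives Eq. (4.3).

# Appendix B

In this Appendix we prove Eqs. (5.2)–(5.4).

*Proof of Eq. (5.2).* This is the usual gradient bound for a non-negative function. Let $\chi_q/4\le y\le\chi_q+\eta_0/2$. By Eq. (3.1), for all $v$ below a fixed positive constant,
$$0\le p_t(y\pm v)\le p_t(y)\pm v\,p_t'(y)+O(v^2).$$
Since $p_t$ is bounded, we may take $v$ to be a small multiple of $\sqrt{p_t(y)}$. This gives $|p_t'|\lesssim\sqrt{p_t}$. In particular, $\sqrt{p_t}$ is Lipschitz on this interval.

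*The response equation at a fixed age.* Equation (2.6) can be written as
$$\chi(\ell)P(\ell)=L(\ell)+e(\ell),\qquad L(\ell)=\epsilon r(\ell)+\int_0^\ell d\sigma\,\Sigma(\sigma)[\chi(\ell)-\chi(\ell-\sigma)],\tag{B.1}$$
with
$$|e(\ell)|\le\epsilon\,d(t,\ell)+\int_0^\ell d\sigma\,\Sigma(\sigma)\int_{t-\sigma}^tdu\,d(u,\ell-\sigma).$$
When $\chi(\ell)\ge\chi_q/4$, the bound $r\le1/\epsilon$ gives $\epsilon\lesssim\ell$. Equation (4.2) then yields
$$\int_0^\ell d\ell'\,|e(\ell')|\lesssim\ell^{1+\kappa}.\tag{B.2}$$
Note also that $L(\ell)\ge w(B(\ell))\,\mathcal A(\ell)$.

*Proof of Eq. (5.3).* We have $\mathcal A(\ell)=\ell^2\iint dv\,dv'\,r(\ell v)r(\ell v')$, where the integral is over the triangle $v,v'<1<v+v'$. Hence $\mathcal A(\ell)/\ell^2$ is non-increasing, and $\mathcal A\ge a^2/2$.

By Eq. (B.2) there is $\ell'\in[(1-\zeta')\ell,\ell]$ with $|e(\ell')|\lesssim\ell^\kappa/\zeta'$. At this lag
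$$\sqrt{P(\ell')}\ge\big[w(B(\ell))\mathcal A(\ell')/\chi(\ell)\big]^{1/2}-O\big(\sqrt{\ell^\kappa/\zeta'}\big).$$
The Lipschitz property gives
$$\big|\sqrt{P(\ell)}-\sqrt{P(\ell')}\big|\lesssim\zeta'\ell\,r(\ell')\lesssim\zeta'\sqrt{\mathcal A(\ell')}.$$
Since $\mathcal A(\ell')\ge(1-\zeta')^2\mathcal A(\ell)$, Eq. (5.3) follows.

*Proof of Eq. (5.4).* First consider a lag $\ell$ with $|e(\ell)|\lesssim\ell^\kappa$ and with $y=\chi(\ell)$ in $[\chi_q/4,\chi_q+\eta_0/2]$. Put $U=(P(\ell)+\ell^\kappa)^{1/2}$. For $\sigma\le\ell$ define
$$g(\sigma)=y-\chi(\sigma),\qquad\pi(\sigma)=\int_\sigma^\ell dv\,\Sigma(v),\qquad I=\int_0^\ell d\sigma\,g(\sigma),$$
$$Y(\sigma)=\epsilon g(\sigma)+\int_0^\sigma dv\,\pi(v)\,g(\sigma-v).$$
These satisfy $w(B(\ell))\,g\le\pi\le w(0)\,g$.

Direct differentiation gives $Y'=\pi g-L$. The definition of $p_t$ gives
$$\chi(\sigma)P(\sigma)=g/y-y\pi+\pi g+\chi(\sigma)P(\ell).$$
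With Eq. (B.1) we obtain
$$Y'=y\pi-g/y-\chi(\sigma)P(\ell)+e\ \ge\ y\,p_t'(y)\,g-yP(\ell)+e.$$
We integrate from $\sigma$ to $\ell$ and use Eqs. (5.2) and (B.2):
$$Y(\sigma)\le Y(\ell)+O(UI+\ell U^2).$$

Now $Y(\ell)\lesssim g(\ell/2)\,I\lesssim UI$, because $g(\ell/2)^2\le\mathcal A(\ell)\lesssim U^2$. Also, since $g$ is decreasing,
$$\int_0^\ell d\sigma\,Y\gtrsim\Big(\int_0^{\ell/2}d\sigma\,g\Big)^2\ge I^2/4.$$
Therefore $I^2\lesssim\ell UI+\ell^2U^2$, that is, $I\lesssim\ell U$.

Next we split the integral in $L(\ell)$ at $\ell/2$. Using $I=\int_0^\ell d\sigma\,\sigma r(\sigma)$, we find $L(\ell)\lesssim r(\ell/2)(\epsilon+I)$. The inequality $g(\sigma)\ge y-\sigma/\epsilon$ shows that $\epsilon\lesssim I$. Hence
$$U^2\lesssim a(\ell/2)\,U+\ell^\kappa,\qquad\text{so that}\qquad U\lesssim a(\ell/2)+\ell^{\kappa/2}.$$

For a general lag $\ell$, Eq. (B.2) provides $\ell'\in[\ell/2,\ell]$ with $|e(\ell')|\lesssim\ell^\kappa$. By concavity $\chi(\ell')\ge\chi_q/4$, so the last bound applies at $\ell'$. Both $a(\ell'/2)$ and $|\sqrt{P(\ell)}-\sqrt{P(\ell')}|$ are $\lesssim a(\ell/4)$. This proves Eq. (5.4).

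# REFERENCES

[1] L. F. Cugliandolo and P. Le Doussal; *Large time off-equilibrium dynamics of a particle in a random potential*, preprint (May 1995); Phys. Rev. E53, 1525 (1996). Equation numbers refer to the preprint.

[2] L. F. Cugliandolo and J. Kurchan; Phys. Rev. Lett. 71, 173 (1993); J. Phys. A27, 5749 (1994).

[3] S. Franz and M. Mézard; Europhys. Lett. 26, 209 (1994).

[4] J. Lang, V. Citro, L. Leuzzi and F. Ricci-Tersenghi; *Aging phase diagram and exact asymptotic energies of mixed spherical spin glasses*, arXiv:2608.20623.

[5] M. Bernaschi et al.; Proc. Natl. Acad. Sci. USA 117, 17522 (2020).
G. Folena, S. Franz and F. Ricci-Tersenghi; Phys. Rev. X10, 031045 (2020).
G. Folena and F. Zamponi; SciPost Phys. 15, 109 (2023).
J. Lang, S. Sachdev and S. Diehl; Phys. Rev. Lett. 135, 247101 (2025).
V. Citro and F. Ricci-Tersenghi; Phys. Rev. Lett. 135, 247102 (2025).

[6] B. Kim and A. Latz; Europhys. Lett. 53, 660 (2001).
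A. Andreanov and A. Lefèvre; Europhys. Lett. 76, 919 (2006).

[7] G. Ben Arous, A. Dembo and A. Guionnet; Probab. Theory Relat. Fields 136, 619 (2006).

[8] M. Sellke; Commun. Pure Appl. Math. 77, 4065 (2024).

[9] H. Horner; *Drift, creep and pinning of a particle in a correlated random potential*, cond-mat/9508049; Z. Phys. B100, 243 (1996).

[10] L. F. Cugliandolo, J. Kurchan and L. Peliti; Phys. Rev. E55, 3898 (1997).

[11] G. H. Hardy, J. E. Littlewood and G. Pólya; *Inequalities*, Cambridge University Press (1952).
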